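\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}[1]{\medskip\noindent\underline{\textbf{#1}}:\ }
\newcommand{\done}{\hspace{1cm}$\blacksquare$\medskip}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Riemannian Metrics Realize All Pontryagin Forms\\ in Dimensions Four and Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed orientable manifold of dimension four or five, every closed form representing the first Pontryagin class is shown to be the Pontryagin form of a smooth Riemannian metric. The Chern-Simons form of the Levi-Civita connection may in fact be prescribed arbitrarily, modulo exact forms. In particular, a closed connected oriented four-manifold has signature zero exactly when it carries a metric with $|W^+|=|W^-|$ at every point. In every dimension from eight on, the generic representative of the total Pontryagin class comes from no metric.
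\end{abstract}

\section*{Introduction}

The starting point of this paper is the problem of inverting the Chern-Weil construction for Riemannian metrics. A metric $g$ on a closed manifold $M$ gives the closed form $p_1(g)=-\frac{1}{8\pi^2}\tr(R\wedge R)$, whose cohomology class does not depend on $g$. Does every form in that class occur?

For the curvature form of a surface the corresponding question was answered by Wallach and Warner [4], and for the first Chern form of a K\"ahler metric by Yau [5]. For Pontryagin forms it has been studied with an arbitrary connection as the unknown. Datta [6], using methods of Gromov [7], treats the top degree, and the first Pontryagin form on bundles of large rank. We know of no earlier answer for Levi-Civita connections, even in dimension four. We prove the following.

\begin{itemize}
\item If $M$ is closed, orientable and of dimension $4$ or $5$, then for every connection $\nabla$ on $TM$ and every $3$-form $\beta$ there is a metric $g$ with $\cs(\nabla,\nabla^g)=\beta$ modulo exact forms (Theorem 5.2). So every representative of the first Pontryagin class is some $p_1(g)$ (Corollary 5.3).
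\item If $\dim M\geq 8$, the pairs $(p_1(g),p_2(g))$ are nowhere dense among the representatives of their classes. If $\dim M\geq 9$, this is true of $p_1(g)$ alone (Theorem 6.1).
\end{itemize}

The second statement is an elementary count of jets, and may be known. The work lies in the first. Dimensions $6$ and $7$ are not decided here, nor is the non-orientable case of the first statement.

The guiding idea is that of Proposition 2.6 of Simons and Sullivan [1]. They realize an arbitrary odd form as a Chern-Simons form by breaking it into monomials and producing each monomial with an elementary abelian connection. The pieces are added by direct sum, and unwanted terms are removed by inverses. This needs an unlimited supply of line bundles, whereas the tangent bundle cannot be enlarged. We keep the procedure and change its ingredients. An elementary piece is now a small circularly polarized wave in the metric. Direct sum becomes superposition at non-resonant frequencies, and the inverse of a wave is the wave of opposite polarization.

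This gives our main technical result, Theorem 3.1, which removes exactly any error that is small compared with the curvature. It needs no ellipticity, only an algebraic condition on the curvature, which is studied in \S2. In \S4 and \S5 an arbitrary error is made small, first by one large wave, and then by stretching across a foliation.

The analysis in \S3 owes much to the isometric embedding problem. Circular waves and smoothing are due to Nash [8], and the absorption of errors into the amplitudes to K\"all\'en [9]. Smooth isometric immersions outside the range of Nash's implicit function theorem were recently constructed in [10], and we claim no priority for the general scheme of reaching a smooth solution by iterating small oscillations. The loops of Lemma 4.4 are a variant of those of convex integration [7]. In \S5 we use Thurston's foliations [11], and the trace argument of Lemma 1.16 of [1].

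Two questions remain:
\begin{itemize}
\item[1.] Does Theorem 5.2 hold in dimensions $6$ and $7$?
\item[2.] Can $p_1$ alone be prescribed in dimension $8$? There a conformal structure and a closed $4$-form each depend on $35$ functions.
\end{itemize}

\section*{\S1. Chern-Simons Forms of Metrics}

Everything is $C^\infty$. Let $\nabla^0$ and $\nabla^1=\nabla^0+a$ be connections on a real vector bundle, with curvatures $R^0,R^1$, and let $D$ be the exterior derivative of $\nabla^0$. As in [2], set
\[
1.1)\qquad \cs(\nabla^0,\nabla^1)=\tr\big(2a\wedge R^0+a\wedge Da+\tfrac23\,a\wedge a\wedge a\big).
\]
Its differential is $\tr(R^1\wedge R^1)-\tr(R^0\wedge R^0)$. If $\nabla^2=\nabla^1+b$, expanding both sides shows
\[
1.2)\qquad \cs(\nabla^0,\nabla^2)=\cs(\nabla^0,\nabla^1)+\cs(\nabla^1,\nabla^2)-d\,\tr(a\wedge b).
\]
A metric written as an argument of $\cs$ stands for its Levi-Civita connection. Multiplying the metric by a constant has no effect on this connection.

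All of this makes sense along the leaves of a foliation $\F$ of $M$. Metrics and forms are then smooth sections over $M$ of $\Sym^2T^*\F$ and $\Lambda^*T^*\F$, and $d$ is the leafwise differential. The case $T\F=TM$ is allowed.

\st{Definition} Fix a connection $\nabla$ on $T\F$ and a $3$-form $\beta$. A \textbf{defect} of a metric $g$ is any form $\beta-\cs(\nabla,g)-d\gamma$.

\medskip
We seek a metric having $0$ as a defect. By 1.2), if $\eta$ is a defect of $g$, then $\eta-\cs(g,g')$ is a defect of $g'$.

Let $e_a$ be an orthonormal frame with dual frame $e^a$, and let $R_{ab}=\langle Re_b,e_a\rangle$ be the curvature $2$-forms. Vectors and covectors are identified by the metric. For symmetric $2$-tensors $h,k$ and a covector $\xi$, put $h_a=h(e_a,\cdot)$ and
\[
\rho_\xi(h)=\sum_{a,b}\xi_bR_{ba}\wedge h_a,\qquad
\{h,k\}_\xi=\xi\wedge\Big(|\xi|^2\sum_a h_a\wedge k_a-h(\xi)\wedge k(\xi)\Big).
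\]
The part of $\nabla^{g+h}-\nabla^g$ which is linear in $h$ is the matrix of $1$-forms
\[
(a_1)_{ab}=\tfrac12(\nabla h_{ab}+\nabla_bh_a-\nabla_ah_b).
\]
Hence the linear part of $\cs(g,g+h)$ is $2\sum\nabla_bh_a\wedge R_{ba}$. Each term of the quadratic part carries at most three derivatives of $h$ in all, and those with three come from $\tr(a_1\wedge Da_1)$. Suppose that $h=H(t)$ with $dt=\xi$, and let all derivatives fall on $H$. Then the linear part and the three-derivative terms become, respectively,
\[
1.3)\qquad 2\rho_\xi(H')\qquad\textrm{and}\qquad\tfrac12\{H',H''\}_\xi .
\]
For the second, the symmetric part $\frac12H'\xi$ of $a_1$ contributes nothing. The skew part is $\frac12(\xi_bH'_a-\xi_aH'_b)$, and its differential is $\frac12\,\xi\wedge(\xi_bH''_a-\xi_aH''_b)$.

For a circular wave $H=\mathrm{Re}(he^{it})$, with $h$ complex, the second expression in 1.3) is the constant
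\[
1.4)\qquad \tau(\xi,h)=-\tfrac12\{\mathrm{Re}\,h,\mathrm{Im}\,h\}_\xi,\qquad\textrm{and}\qquad\tau(\xi,\bar h)=-\tau(\xi,h).
\]

\st{Definition} Let $R$ be an algebraic curvature tensor on a Euclidean space. A covector $\xi$ is \textbf{regular} if
\[
\sigma_\xi:\Sym^2\oplus\Lambda^2\rightarrow\Lambda^3,\qquad \sigma_\xi(h,\gamma)=2\rho_\xi(h)+\xi\wedge\gamma,
\]
is onto. Let $K_\xi=\{h\mid\rho_\xi(h)\in\xi\wedge\Lambda^2\}$. We call $R$ \textbf{rich} if $\Lambda^3$ is spanned by the forms $\{h,k\}_\xi$ with $\xi$ regular and $h,k\in K_\xi$.

\medskip
The kernel of a surjection varies continuously, so richness is an open condition. It is also semi-algebraic. For symmetric $S$, let $S\odot g$ be the curvature tensor whose sectional curvature on an orthonormal pair $X,Y$ is $S(X,X)+S(Y,Y)$. Adding $S\odot g$ to $R$ changes $\rho_\xi(h)$ by an element of $\xi\wedge\Lambda^2$, because $\sum e^a\wedge h_a=0$. Thus richness depends only on the Weyl tensor $W$.

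\section*{\S2. Rich Curvature Tensors}

Let $R$ be a curvature tensor on $V=\R^4$. An oriented orthonormal coframe $e^0,\dots,e^3$ gives bases $(e^0\wedge e^j\pm*(e^0\wedge e^j))/\sqrt2$ of $\Lambda^\pm$. In these bases, up to a multiple of the identity,
\[
R=\begin{pmatrix}W^+&A\\A^T&W^-\end{pmatrix}.
\]
Here $W^\pm$ are symmetric and traceless, and the $3\times3$ matrix $A$ corresponds isomorphically to the traceless Ricci tensor. A change of coframe rotates the two bases independently and arbitrarily. In particular, for any $Q\in SO(3)$ we may replace $(W^+,W^-,A)$ by $(W^+,Q^TW^-Q,AQ)$.

Take $\xi=e^0$, and put
\[
2.1)\qquad B=\tfrac12(W^+-W^-),\qquad J=\tfrac12(W^++W^-+A+A^T).
\]
Up to a scalar, $J$ is the Jacobi operator $(R_{0j0k})$ on $\xi^\perp$. For $h\in\Sym^2(\xi^\perp)$ the definition of $\rho_\xi$ gives
\[
2.2)\qquad \rho_\xi(h)=\xi\wedge\sum_{j,k}(Jh)_{jk}\,e^j\wedge e^k+\tr(Bh)\,e^1\wedge e^2\wedge e^3 .
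\]

\st{Proposition 2.3} A curvature tensor on $\R^4$ with $W\neq0$ is rich.

\st{Proof} If $B=0$ in every coframe, then $W^-$ commutes with $SO(3)$, and so $W=0$. Thus $B\neq0$ for a non-empty open set of unit $\xi$. By 2.2) such a $\xi$ is regular, and $K_\xi$ contains the hyperplane $B^\perp$ of the $5$-dimensional space $\Sym^2_0(\xi^\perp)$ of traceless tensors. On that space $\{h,k\}_\xi$ is the product of $\xi$ with the commutator $[h,k]$.

For a skew $3\times3$ matrix $s\neq0$, the alternating form $\tr(s[h,k])$ on $\Sym^2_0$ has rank $4$, its radical being the line of tensors commuting with $s$. It therefore cannot vanish on a hyperplane. So the brackets span $\xi\wedge\Lambda^2$, and as $\xi$ varies they span $\Lambda^3$. \done

We write $R\oplus0$ for the extension of $R$ by zero to $V\oplus\R e^5$.

\st{Lemma 2.4} Suppose that in some coframe $J$ has three distinct eigenvalues, and $\tr(BJ)$ and $\tr(BJ^2)$ are not both zero. Then $R\oplus0$ is rich.

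\st{Proof} The first term of 2.2) maps $\Sym^2(\xi^\perp)$ onto $\xi\wedge\Lambda^2V$, with kernel spanned by $I,J,J^2$. So $\rho_\xi$ maps $\Sym^2(\xi^\perp)$ onto $\Lambda^3V$. It follows that $h(\xi)$ takes every value in $V$ as $h$ ranges over the kernel $K$ of $\rho_\xi$ on $\Sym^2V$.

For $s\neq0$ let $\xi_s=\xi+se^5$. Since $\Lambda^3\R^5=\Lambda^3V\oplus\xi_s\wedge\Lambda^2V$, this covector is regular, and $K\subseteq K_{\xi_s}$. For $h,k\in K$,
\[
\{h,k\}_{\xi_s}=(\xi+se^5)\wedge\Big((1+s^2)\sum h_a\wedge k_a-h(\xi)\wedge k(\xi)\Big).
\]
The span of the brackets contains each coefficient of this polynomial in $s$. It therefore contains the products of $h(\xi)\wedge k(\xi)$ with $\xi$ and with $e^5$, and so all of $\xi\wedge\Lambda^2V+e^5\wedge\Lambda^2V$. The hypothesis is open in $\xi$, and the lemma follows. \done

\st{Proposition 2.5} Fix $W\neq0$. In the $9$-dimensional space of blocks $A$, the set $Z(W)$ of those for which $R\oplus0$ is not rich has dimension at most $3$.

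\st{Proof} The scalar part of $R$ plays no role, since it contributes to $R\oplus0$ a tensor of the form $S\odot g$. Let $A\in Z(W)$. The conditions of Lemma 2.4 ask for the non-vanishing of analytic functions on the connected group $SO(4)$. So one of the following two cases holds.

\st{Case I} $\tr(BJ)=\tr(BJ^2)=0$ in every coframe.

In the coframe given by $Q$,
\[
4\,\tr(BJ)=|W^+|^2-|W^-|^2+2\,\tr\big((W^+A-AW^-)Q\big).
\]
The group $SO(3)$ has mean zero and spans all $3\times3$ matrices. Hence $|W^+|=|W^-|\neq0$ and $W^+A=AW^-$. The solutions $A$ of this equation form a space of dimension $\sum m^+m^-$, where $m^\pm$ are the multiplicities of a common eigenvalue of $W^\pm$. This is at most $3$ unless $W^\pm$ share a double eigenvalue. In that event we may assume $W^+=W^-=c(I-3ee^T)$, with $|e|=1$ and $c\neq0$. Then $Ae=A^Te=ae$ for some number $a$.

Let $y,z$ be any unit vectors orthogonal to $e$, and take $Q$ with $Qy=e$ and $Qe=z$. In this coframe $2B=3c(yy^T-ee^T)$, and $2J$ differs by a scalar from
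\[
G=-3c(ee^T+yy^T)+AQ+Q^TA^T .
\]
As $\tr B=\tr(BJ)=\tr(BJ^2)=0$, we have $|Ge|=|Gy|$. But
\[
Ge=-3ce+ay+Az,\qquad QGy=-3ce+az+A^Ty,
\]
so that $|Az|=|A^Ty|$. Thus the restriction of $A$ to $e^\perp$ is a multiple of an orthogonal map. Together with $a$, this leaves three parameters.

\st{Case II} $J$ has a multiple eigenvalue in every coframe.

For $\xi\in V$ let $\mathcal J_\xi$ be the symmetric matrix of the form $y\mapsto R(\xi,y,\xi,y)$. The monic cubic $\det(X-\mathcal J_\xi)/X$ over $\R[\xi]$ has zero discriminant. Its multiple root $\mu$ lies in $\R(\xi)$ and is integral over $\R[\xi]$. Being homogeneous of degree $2$, it is a quadratic form. The symmetric matrix
\[
T=|\xi|^2\mathcal J_\xi-\mu\,(|\xi|^2I-\xi\xi^T)
\]
has rank at most one. If $T=0$, then $|\xi|^2$ divides $\mu$ and $R$ has constant curvature, contrary to $W\neq0$. So $T=c\,ee^T$, where $c$ is a homogeneous polynomial and $e$ is a vector of homogeneous polynomials without common factor. We have $\langle e,\xi\rangle=0$ and $\deg c+2\deg e=4$, so $\deg e$ is $1$ or $2$. In the domain $\R[\xi]/(|\xi|^2)$ we have $\mu\,\xi\xi^T=c\,ee^T$, and hence $c\,(e_i\xi_j-e_j\xi_i)^2=0$.

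Suppose that $|\xi|^2$ does not divide $c$. Since $|\xi|^2,\xi_1,\xi_2$ is a regular sequence, it follows that $e=l\xi+|\xi|^2v$, with $l$ a polynomial and $v$ constant. Orthogonality gives $l=-\langle v,\xi\rangle$. Thus $\deg e=2$, $c$ is constant, and $\mu=cl^2+\mu_0|\xi|^2$. Substitution gives
\[
R(\xi,y,\xi,y)=\mu_0|\xi\wedge y|^2+c\,\big|\langle v,\xi\rangle y-\langle v,y\rangle\xi\big|^2 .
\]
This is of the form $S\odot g$, again contrary to $W\neq0$.

So $c=c_0|\xi|^2$, $\mu=\mu_0|\xi|^2$, and $e$ is a skew linear function of $\xi$. For some $2$-form $s$, then,
\[
R(\xi,y,\xi,y)=\mu_0|\xi\wedge y|^2+c_0\langle s,\xi\wedge y\rangle^2 .
\]
The values of a quadratic form on decomposable $2$-forms determine it up to a multiple of $*$. Hence $W^\pm$ is the traceless part of $c_0\,s^\pm\otimes s^\pm$, and $A=c_0\,s^+\otimes s^-$. So in this case $W$ determines $A$ up to sign. \done

\section*{\S3. The Case of Small Defect}

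\st{Definition} A sequence of closed foliated manifolds of fixed dimensions has \textbf{bounded atlases} if each is given foliated charts onto the cube $(-2,2)^n$ with the following properties. The smaller cubes $(-1,1)^n$ cover, each chart meets a bounded number of others, and the transition maps are bounded in every $C^k$. Here and below, bounds are independent of the place in the sequence, which we omit from the notation. The norm $\|\cdot\|_k$ is the largest $C^k$ norm of a component in a chart, transverse derivatives included. A tensor is \textbf{bounded} if each of these norms is.

\medskip
In our applications the manifold is fixed. We take a finite foliated atlas, multiply all coordinates, or only the transverse one, by a large number, and cut the result into cubes.

\st{Theorem 3.1} On a sequence with bounded atlases, let $g$ be a leafwise metric, $w$ a function and $\eta$ a leafwise $3$-form. Suppose that
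\begin{itemize}
\item[a)] $g$ and $g^{-1}$ are bounded, $0<w\leq C$, and $|\partial^kw|\leq C_kw$ for all $k$;
\item[b)] $R/w$ is bounded, and in orthonormal frames its values lie in a fixed compact set of rich tensors;
\item[c)] $\eta/w^2$ is bounded, and $\|\eta/w^2\|_0\rightarrow0$.
\end{itemize}
Then, far enough along the sequence, there are smooth $h$ and $\gamma$ with
\[
\cs(g,g+wh)+d(w^2\gamma)=\eta,\qquad\textrm{and}\qquad\|h\|_2\rightarrow0 .
\]

Note that the curvature of $g+wh$, divided by $w$, then differs uniformly little from $R/w$.

We begin the proof with some notation. For $u=(h,\gamma)$ small in $C^2$, write $g_u=g+wh$ and $\gamma_u=\gamma$. Set
\[
f(u)=w^{-2}\big(\eta-\cs(g,g_u)-d(w^2\gamma_u)\big),\qquad
P_u(v)=w^{-2}\big(\cs(g_u,g_{u+v})+d(w^2\gamma_v)\big).
\]
Let $a=\nabla^{g_u}-\nabla^g$ and $b=\nabla^{g_{u+v}}-\nabla^{g_u}$, and put $u*v=u+v+(0,w^{-2}\tr(a\wedge b))$. By 1.2),
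\[
3.2)\qquad f(u*v)=f(u)-P_u(v).
\]
By a), b) and c), each of $a/w$, $b/w$, $R(g_u)/w$, $f(u)$ and $P_u(v)$ is a smooth function of the point and of the $2$-jets of $u$ and $v$, with bounded derivatives of every order. The first two involve only $1$-jets. By \S1,
\[
3.3)\qquad |P_u(v)-Lv-Q(v,v)|\leq C\|v\|_2^3 .
\]
Here $L$ is a first order linear operator, whose symbol is the map $\sigma_\xi$ of the tensor $R(g_u)/w$. The operator $Q$ is symmetric bilinear, with at most three derivatives in each term, and its top part is given by 1.3). The coefficients of $L$ and $Q$ are functions of the point and the $2$-jet of $u$, of the kind just described.

Next we choose the elementary pieces. By b), compactness, and the openness of richness, there are $r,c>0$ with the following property. Every point is the center of a coordinate ball of radius $r$, with bounded linear functions $\phi_l$ and bounded constant complex pairs $v^0_l$, where $1\le l\le\dim\Lambda^3$, such that on the ball, whenever $\|u\|_2\leq c$:
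\begin{itemize}
\item $\sigma_{d\phi_l}$ has a right inverse of bounded norm;
\item if $v_l$ is the orthogonal projection of $v_l^0$ to $\ker\sigma_{d\phi_l}$, and $h_l$ is its first component, then the forms $\tau_l=\tau(d\phi_l,h_l)$ are a basis of $\Lambda^3$, with dual basis of bounded norm.
\end{itemize}
We take projections and right inverses using the Euclidean structure of the chart, so they are smooth functions of the point and the $2$-jet of $u$.

Cover the manifold by such balls, indexed by $\alpha$, each meeting a bounded number of others. Choose bounded functions $\chi_\alpha$ supported in them, with $\sum\chi_\alpha^2=1$. To each triple $j=(\alpha,l,\pm)$ assign a positive integer $n_j$, from a bounded range, so that distinct triples whose balls meet receive distinct integers. For a constant $T$ put
\[
\chi_j=\chi_\alpha,\qquad \phi_j=T^{n_j}\phi_l,\qquad v_j=T^{-3n_j/2}v_l\ \textrm{ or }\ T^{-3n_j/2}\bar v_l,
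\]
according to the sign. By 1.4) the corresponding form $\tau_j$ is $\pm\tau_l$. In $\phi_i\pm\phi_j$, with $i\neq j$, one term dominates when $T$ is large. We may therefore fix $T$ so that all the functions
\[
3.4)\qquad \phi_j,\qquad 2\phi_j,\qquad \phi_i\pm\phi_j\quad(i\neq j)
\]
have regular differentials where they are defined, with right inverses of bounded norm.

Say that $u$ satisfies $H(\mu,N)$ if $\|u\|_{40N}\leq\mu^{40N}$ and $\|f(u)\|_0\leq\mu^{-N}$.

\st{Lemma 3.5} For each integer $N\geq20$ there is a number $\mu(N)$ with the following property. If $\mu\geq\mu(N)$, $\|u\|_2\leq c/2$, and $u$ satisfies $H(\mu,N)$, then there is a smooth $u'$ satisfying both $H(\mu^{5/4},N)$ and $H(\mu^{5/4},N+1)$, with
\[
\|u'-u\|_k\leq\mu^{-1}\qquad\textrm{for }k\leq N/4 .
\]

\st{Proof} Constants may depend on $N$ and on the order of differentiation, but not on $\mu$ or $u$. Put
\[
\delta=\mu^{-N},\qquad\nu=\mu^{1.1},\qquad\lambda=\mu^{1.2},\qquad\epsilon=\nu/\lambda,\qquad m=20N,
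\]
so that $\epsilon^m=\delta^2$. In this proof $y=O(s)$ means that $\|y\|_k\leq C_ks\nu^k$ for every $k$.

\emph{Smoothing.} Using a partition of unity, convolve $u$ at the scale $\mu^{-1.05}$ with a compactly supported kernel whose moments of orders $1,\dots,40N$ vanish. The result $\tilde u$ satisfies
\[
\|\tilde u-u\|_k\leq C\mu^{-2N+1.05k}\quad(k\leq40N),\qquad\|\tilde u\|_{k+2}\leq C\mu^{1.05k}\quad(k\geq0).
\]
For large $\mu$, then, $\|\tilde u\|_2\leq c$, $\|f(\tilde u)\|_0\leq2\delta$, and $\|f(\tilde u)\|_p\leq C\mu^{1.05p}$ for all $p$. Interpolation, with $p\geq\max(k,20N)$, gives
\[
\|f(\tilde u)\|_k\leq C\delta^{1-k/p}\mu^{1.05k}\leq C\delta\nu^k .
\]
So $f(\tilde u)=O(\delta)$. From now on $L$, $Q$, $v_j$, $\tau_j$ and the right inverses are those belonging to $\tilde u$. All their coefficients are $O(1)$.

\emph{Oscillating terms.} Let $\psi$ be one of the functions 3.4), let $\pi$ be the right inverse of $\sigma_{d\psi}$, and let $y=O(s)$ have compact support in the domain of $\psi$. Put $X=(i\lambda)^{-1}L\pi$, an operator which gains a factor $\epsilon$, and set
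\[
I_\psi y=(i\lambda)^{-1}\pi\sum_{p<m}(-X)^py .
\]
Since $L(ze^{i\lambda\psi})=(i\lambda\sigma_{d\psi}z+Lz)e^{i\lambda\psi}$, the sum telescopes, and
\[
3.6)\qquad I_\psi y=O(s/\lambda),\qquad L\big(e^{i\lambda\psi}I_\psi y\big)=\big(y+O(s\delta^2)\big)e^{i\lambda\psi}.
\]
The operator $I_\psi$ is linear and does not enlarge supports.

\emph{Superposition.} Given real functions $c_j=O(1)$ on the balls, put
\[
z_j=\chi_jc_jv_j-I_{\phi_j}L(\chi_jc_jv_j),\qquad
U=\delta^{1/2}\lambda^{-3/2}\sum_j\mathrm{Re}\big(z_je^{i\lambda\phi_j}\big).
\]
Then $z_j=\chi_jc_jv_j+O(\epsilon)$. As $v_j$ is in the kernel of the symbol, 3.6) gives $\|LU\|_0\leq C\delta^2$. By 1.4),
\[
3.7)\qquad Q(U,U)=\delta\Big(\sum_j\chi_j^2c_j^2\tau_j+E\Big)+\sum_\psi\mathrm{Re}\big(y_\psi e^{i\lambda\psi}\big).
\]
Here $\psi$ runs over the $2\phi_j$ and the $\phi_i\pm\phi_j$, and $y_\psi=O(\delta)$. The remainder $E$ collects the non-oscillating terms which have fewer than three factors $\lambda$, or which contain a correction $z_j-\chi_jc_jv_j$. It is quadratic in $(c_j)$, and its polarization takes arguments which are $O(s)$ and $O(s')$ to $O(\epsilon ss')$.

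\emph{Choice of amplitudes.} Let $G=O(1)$ be a $3$-form with $\|G\|_0\leq3$. On the ball $\alpha$ write $G=\sum_lG^l\tau_l$, and put
\[
c_{(\alpha,l,\pm)}=\big(C_0\pm G^l/2\big)^{1/2},
\]
where the constant $C_0$ is so large that the radicand is at least $1$. The contributions of $C_0$ cancel in pairs, and $\sum\chi_j^2c_j^2\tau_j=G$. Write $E(G)$ for the resulting remainder. Then $E(G)=O(\epsilon)$, and $G-G'=O(s)$ implies $E(G)-E(G')=O(\epsilon s)$.

Define $G_0=f(\tilde u)/\delta$ and $G_{p+1}=G_0-E(G_p)$ for $p\leq m$. For large $\mu$ all of these have $\|G_p\|_0\leq3$, and $G_{p+1}-G_p=O(\epsilon^{p+1})$. We use the amplitudes belonging to $G_m$. The first term on the right of 3.7) is then
\[
\delta(G_m+G_0-G_{m+1})=f(\tilde u)+O(\delta^3).
\]

\emph{Estimates.} Put
\[
U'=-\sum_\psi\mathrm{Re}\big(e^{i\lambda\psi}I_\psi y_\psi\big),\qquad u'=\tilde u*(U+U').
\]
At each point our sums have a bounded number of terms. Hence
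\[
\|U\|_k\leq C\delta^{1/2}\lambda^{k-3/2},\qquad\|U'\|_k\leq C\delta\lambda^{k-1}.
\]
By 3.6), $LU'$ cancels the last sum in 3.7), with an error at most $C\delta^3$. The terms $Q(U,U')$ and $Q(U',U')$, and the remainder in 3.3), are at most $C(\delta\lambda)^{3/2}$. So 3.2) gives
\[
\|f(u')\|_0\leq C\mu^{-1.5N+1.8}.
\]
As $N\geq20$, this is less than $\mu^{-1.25(N+1)}$ for large $\mu$.

Also $\|u'-\tilde u\|_k\leq C\delta^{1/2}\lambda^k$ for every $k$. For $k\leq N/4$, both this and $\|\tilde u-u\|_k$ are at most $C\mu^{-4}$. Finally $\|u'\|_k\leq C\lambda^k$, which for large $\mu$ is less than $\mu^{1.25k}$ when $k=40N$ or $k=40(N+1)$. \done

\st{Proof of Theorem 3.1} By c) we may choose $\mu_0$, tending to infinity along the sequence, so that $u_0=0$ satisfies $H(\mu_0,20)$. Put $\mu_{i+1}=\mu_i^{5/4}$. Go far enough along the sequence that $\mu_0\geq\mu(20)$ and $\sum\mu_i^{-1}\leq c/2$. Let $N_0=20$. Let $N_{i+1}=N_i+1$ if $\mu_{i+1}\geq\mu(N_i+1)$, and $N_{i+1}=N_i$ otherwise. Then $\mu_i\geq\mu(N_i)$ for all $i$, and $N_i\rightarrow\infty$.

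Lemma 3.5 produces $u_i$ satisfying $H(\mu_i,N_i)$, with $\|u_{i+1}-u_i\|_k\leq\mu_i^{-1}$ for $k\leq N_i/4$. So the $u_i$ converge in every $C^k$. The limit $u$ is smooth, $f(u)=0$, and $\|u\|_2\leq\sum\mu_i^{-1}$. \done

\section*{\S4. Four-Dimensional Leaves}

In this section $M$ is closed, oriented and of dimension $4$ or $5$, and $\F$ is an oriented foliation with leaves of dimension $4$. Metrics, connections and forms are leafwise.

\st{Theorem 4.1} For every $\nabla$ and $\beta$ there is a metric with nowhere vanishing Weyl tensor which has $0$ as a defect.

\medskip
We shall add a large wave whose phase is a function $t$ on $M$. By transversality, choose $t$ so that the leafwise differential $dt$ is transverse to the zero section. Its zero set $\Sigma$ is a finite union of points or of circles. The wave is not available there, so we treat $\Sigma$ first. Consider the following open condition on a Weyl tensor, with $B$ as in 2.1):
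\[
4.2)\qquad\tr(BW^+)>0\quad\textrm{in every oriented orthonormal coframe.}
\]

\st{Lemma 4.3} There is a metric $g$ with $W$ nowhere zero, which satisfies 4.2) on $\Sigma$ and has a defect vanishing near $\Sigma$.

\st{Proof} Every defect $\eta$ of $g$ has $d\eta=\omega-\tr(R\wedge R)$, where $\omega$ does not depend on $g$. Moreover
\[
\tr(R\wedge R)=-2\big(|W^+|^2-|W^-|^2\big)\,\mathrm{vol}.
\]
Start with any metric, and choose unit sections $e^\pm$ of $\Lambda^\pm$ over $\Sigma$. Put $b(e)=(3ee^T-I)/\sqrt6$, so that $|b(e)|=1$ and $\tr(b(e)b(e'))\geq-\frac12$. We aim for
\[
W^+=\alpha\,b(e^+),\qquad W^-=-\alpha'\,b(e^-)\qquad\textrm{on }\Sigma .
\]
Choose the positive functions $\alpha,\alpha'$ so that $\alpha^2-\alpha'^2$ has the value which makes $d\eta=0$ on $\Sigma$, and so large that $\alpha>\alpha'/2$. Then 4.2) holds.

This Weyl tensor can be realized without changing the $1$-jet of the metric on $\Sigma$. Locally there are functions $x_1,x_2,x_3$ which vanish on $\Sigma$ and have independent leafwise differentials. Adding $\sum x_ix_jk_{ij}$ to the metric changes the curvature on $\Sigma$ by a linear function of the symmetric tensors $k_{ij}$. A curvature tensor $R'$ orthogonal to all these changes has $R'(\xi,y,\xi,y)=0$ for every $y$ and every $\xi$ in the span of the $dx_i$. Every $2$-plane meets that hyperplane, so $R'=0$. Thus every change is possible locally, and a partition of unity patches the local choices. The condition $W=0$ has codimension $10$, so a perturbation away from $\Sigma$ makes $W$ nowhere zero.

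Let $s$ be the distance to $\Sigma$ in an auxiliary metric on $M$, so that $|d\eta|\leq Cs$. In a foliated chart with $x_1,x_2$ among the leaf coordinates, let $\mathcal H$ be the Poincar\'e homotopy operator for the contraction of $(x_1,x_2)$ to $0$. Only two leaf coordinates remain after the contraction, so $\eta=d\mathcal H\eta+\mathcal Hd\eta$. Also $\mathcal H$ raises the order of vanishing along $\Sigma$ by one. With a partition of unity $\psi_i$ near $\Sigma$,
\[
\eta-d\sum\psi_i\mathcal H_i\eta=\sum\psi_i\mathcal H_id\eta-\sum d\psi_i\wedge\mathcal H_i\eta .
\]
Applying this twice, we obtain a defect with $|\eta|\leq Cs^2$.

Let $\eta_r=\zeta(s^2/r^2)\eta$, where $\zeta$ has compact support and equals $1$ near $0$. Multiply the coordinates by $1/r$ and the metric by $1/r^2$, and take $w=r^2$. Then $R/w$ is the original curvature, which is rich by Proposition 2.3. In the new coordinates $\|\eta_r\|_k\leq C_kr^5=C_krw^2$. So Theorem 3.1 applies as $r\rightarrow0$. It gives a metric with defect $\eta-\eta_r$, and preserves the open conditions on $W$. \done

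Fix this $g$ and this defect, again called $\eta$. Let $\mathcal S=\Sym^2_0(\Lambda^+)$, an oriented bundle of rank $5$. Off $\Sigma$ put $\xi=dt$, and use coframes with $e^0=\xi/|\xi|$. The bases of \S2 then identify both $\Lambda^+$ and $\Lambda^-$ with $\xi^\perp$. So $\mathcal S=\Sym^2_0(\xi^\perp)$ there, and $W^+$, $W^-$ and $B$ are sections of $\mathcal S$. Choose tubular neighborhoods $Y_0\Subset Y_1\Subset Y_2\Subset Y$ of $\Sigma$, so that $\eta=0$ and 4.2) holds on $\overline Y$.

\st{Lemma 4.4} There is a nowhere zero $q(x,\theta)\in\mathcal S_x$, defined for $x\notin Y_0$, which is even and $2\pi$-periodic in $\theta$, has mean zero in $\theta$, and is orthogonal to $B(x)$ for $x\in Y_1$.

\st{Proof} The only obstruction to a unit section $b$ of $\mathcal S$ is the Euler class. As the rank is odd, this is a $2$-torsion element of the torsion-free group $H^5(M,\mathbb Z)$, and so it vanishes. Any two unit sections are homotopic over $\overline Y$, which retracts to $\Sigma$. We may therefore take $b=W^+/|W^+|$ on $Y$.

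Choose a unit section $b'\perp b$ over $Y$. Choose $0\leq\zeta\leq1$, equal to $1$ on $Y_2$ and compactly supported in $Y$. By 4.2) we may form, off $\Sigma$, the section
\[
\zeta\Big(b'-\frac{\langle b',B\rangle}{\langle b,B\rangle}\,b\Big)+(1-\zeta)\,b .
\]
It is nowhere zero, and is orthogonal to $B$ on $Y_2$. Let $q_0$ be its normalization.

Cover $M\setminus Y_0$ by finitely many small open sets carrying unit sections $s_i\perp q_0$. We require $s_i\perp B$ on those sets which meet $Y_1$. Choose functions $0\leq\zeta_i\leq1$ supported in these sets, with $\max_i\zeta_i=1$ on $M\setminus Y_0$. Choose disjoint closed intervals $I_i\subset(0,\pi)$, and functions $\alpha_i(\theta)$ supported in $I_i$, odd about its midpoint, and taking the value $\pi$. With $\alpha=\sum\zeta_i\alpha_i$, set for $0\leq\theta\leq\pi$
\[
q=e^{-c\cos\alpha}\Big(\cos\alpha\;q_0+\sum_i\sin(\zeta_i\alpha_i)\,s_i\Big).
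\]
The vector in parentheses has length one. The coefficient of each $s_i$ has integral zero, by oddness. Since $\cos\alpha$ takes both signs, $\int_0^\pi e^{-c\cos\alpha}\cos\alpha\,d\theta$ decreases from $+\infty$ to $-\infty$, with negative derivative, as $c$ increases. Take $c=c(x)$ to be its zero, which is smooth in $x$. Finally, $q$ is independent of $\theta$ near $0$ and $\pi$, so its even periodic extension is smooth. \done

\st{Proof of Theorem 4.1} Primes denote derivatives in $\theta$. Let $H(x,\theta)$ be the periodic solution of $H''=-4q/|\xi|^2$ with mean zero. It is even in $\theta$, and orthogonal to $B$ over $Y_1$. Choose $0\leq\chi\leq1$, equal to $0$ near $\overline Y_0$ and to $1$ outside $Y_1$. For large $\lambda$ put
\[
\kappa=\lambda^{3/4}\chi,\qquad g_\lambda=g+\lambda^{-2}\kappa\,H(x,\lambda t),\qquad w=\lambda^{-2}(1+\kappa),\qquad\epsilon=\lambda^{-1/4}.
\]
Multiply the coordinates by $\lambda$ and the metrics by $\lambda^2$. In this proof $O(s)$ denotes a quantity whose derivatives of each order $k\geq0$, in the new coordinates, are pointwise at most $C_ks$. Formulas are read in orthonormal frames, with $R,W,\xi,H$ keeping their original components.

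A derivative of a fixed function of $x$ is $O(\lambda^{-1})$, and a derivative of $\kappa$ is $O(\epsilon)$. So a) of Theorem 3.1 holds for $g_\lambda$ and $w$. The perturbation of the metric is $O(w)$. Each term of its derivatives in which some derivative misses the variable $\theta$ is $O(\epsilon w)$. Also $w\leq\epsilon$ for large $\lambda$.

It follows that, up to $O(\epsilon w)$, the curvature of $g_\lambda$ is obtained from $\lambda^{-2}R$ by adding $-\frac12\lambda^{-2}\kappa|\xi|^2H''=2\lambda^{-2}\kappa q$ to the components $R_{0j0k}$. This curvature is $O(w)$, and its Weyl part is
\[
\lambda^{-2}\big(W^++\kappa q,\ W^-+\kappa q\big)+O(\epsilon w).
\]
As $q$ is nowhere zero, the pair in parentheses has norm at least $c_1\kappa-C$, with $c_1>0$. On $Y_1\setminus Y_0$ its norm is also bounded below by a positive constant, since the difference of its members is $2B$. On $Y_0$ it is $W$, and outside $Y_1$ we have $\kappa=\lambda^{3/4}$. So everywhere its norm is at least a fixed multiple of $1+\kappa$. By Proposition 2.3, b) holds.

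By 1.1) and 1.3),
\[
4.5)\qquad\cs(g,g_\lambda)=\lambda^{-4}\Big(2\kappa\,\rho_\xi(H')+\tfrac12\kappa^2\{H',H''\}_\xi\Big)+O(\epsilon w^2).
\]
By 2.2), the part of the main term not divisible by $\xi$ is a bounded multiple of $\lambda^{-4}\kappa\,\tr(BH')$. It vanishes on $Y_1$, and outside $Y_1$ it is $O(\epsilon w^2)$.

The rest of the main term has the form $\xi\wedge\sigma(x,\lambda t)$. Here $\sigma$ has mean zero in $\theta$, because $H'$ and $\{H',H''\}_\xi$ are odd. If $\gamma(x,\theta)$ is the primitive of $\sigma$ with mean zero, then
\[
d\big(\gamma(x,\lambda t)\big)=\xi\wedge\sigma+O(\epsilon w^2).
\]
Finally $\eta=O(\lambda^{-3})$, and $w^2\geq\lambda^{-5/2}$ on its support.

So the defect $\eta-\cs(g,g_\lambda)+d\gamma$ of $g_\lambda$ is $O(\epsilon w^2)$, and c) holds. For large $\lambda$, Theorem 3.1 removes this defect, and the Weyl tensor remains nowhere zero. \done

\section*{\S5. Five-Manifolds and the Main Theorem}

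Let $M$ be a closed oriented $5$-manifold. It has a nowhere zero vector field, and hence a cooriented hyperplane field. Thurston's theorem [11] states that every hyperplane field on a closed manifold is homotopic to the tangent field of a $C^\infty$ foliation. So $M$ has an oriented foliation $\F$ with $T\F=\ker\vartheta$, for a nowhere zero $1$-form $\vartheta$. In a foliated chart $(x,z)$ we write $\vartheta=\vartheta_0\,dz$, with $\vartheta_0>0$.

\st{Lemma 5.1} Let $g$ be a leafwise metric with $W$ nowhere zero. There is a function $f>0$ on $M$ such that, with $F=f\vartheta_0$, all the warped products
\[
g(x,z_0)+F(x,z_0)^2\,dT^2\qquad(z_0\textrm{ constant})
\]
have rich curvature at every point.

\st{Proof} Let $S=F^{-1}\mathrm{Hess}\,F$, taken along the leaves. It does not depend on the chart. The curvature of the warped product is $R$ on the leaf, its components $R_{i5j5}$ are $-S_{ij}$, and its components $R_{ijk5}$ vanish. It therefore has the same Weyl tensor as $(R+S\odot g)\oplus0$. So we need the block $A$ of $R+S\odot g$ to lie outside $Z(W)$ at every point.

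Choose functions $\psi_1,\dots,\psi_p$ whose $2$-jets span at every point, and put $f=\exp\sum s_i\psi_i$. By varying $s\in\R^p$ we can change the Hessian at a point arbitrarily, keeping the $1$-jet fixed. So, in local frames, the map $(y,s)\mapsto(y,A)$ from $M\times\R^p$ to $M\times\R^9$ is a submersion.

By Proposition 2.5 and $C^1$ cell decomposition [12], the semi-algebraic set $\{(W,A)\mid W\neq0,\ A\in Z(W)\}$ is a finite union of images of $C^1$ maps $(W,v)\mapsto(W,A(W,v))$. Here $W$ ranges over a submanifold, and $v$ over $\R^k$ with $k\leq3$. Hence $\{(y,A)\mid A\in Z(W(y))\}$ is covered by countably many Lipschitz images of subsets of $\R^5\times\R^3$. It has Hausdorff dimension at most $8$, in a manifold of dimension $14$. Its preimage in $M\times\R^p$ has Hausdorff dimension at most $p-1$, and so projects to a null set in $\R^p$. Take $s$ outside that set. \done

\st{Theorem 5.2} Let $M$ be a closed orientable manifold of dimension $4$ or $5$. For every connection $\nabla$ on $TM$ and every $3$-form $\beta$ there is a Riemannian metric $G$ such that $\cs(\nabla,G)-\beta$ is exact.

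\st{Proof} In dimension $4$ this is Theorem 4.1, with $T\F=TM$. In dimension $5$ take $\F$ and $\vartheta$ as above, and a vector field $Z$ with $\vartheta(Z)=1$. By 1.2) we may change $\nabla$ at the cost of changing $\beta$. So we assume that $\nabla$ is the sum of a connection $\nabla'$ on $T\F$ and the connection on $\R Z$ making $Z$ parallel.

Apply Theorem 4.1 to the leafwise restrictions of $\nabla'$ and $\beta$, obtaining $g$. Then choose $f$ by Lemma 5.1. Extend the leafwise Levi-Civita connection to a $g$-orthogonal connection $\nabla''$ on the bundle $T\F$ over $M$. Let $\nabla^0$ be the sum of $\nabla''$ and the connection making $Z/f$ parallel. The two connections on $\R Z$ are flat, so $\cs(\nabla,\nabla^0)=\cs(\nabla',\nabla'')$. By the choice of $g$ there is a $2$-form $\gamma$ on $M$ for which $\beta-\cs(\nabla,\nabla^0)-d\gamma$ vanishes on the leaves. Write this form as $\vartheta\wedge\sigma$.

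Extend $g$ by zero on $Z$, and for large $\lambda$ put
\[
G_\lambda=g+\lambda^2f^2\vartheta^2 .
\]
By 1.2), $\vartheta\wedge\sigma-\cs(\nabla^0,G_\lambda)$ is a defect of $G_\lambda$ on $M$.

Use the coordinates $(x,T)$, with $T=\lambda z$. These give bounded atlases. Let $O(1/\lambda)$ refer to every $C^k$ norm in them. On each cube, $G_\lambda$ differs by $O(1/\lambda)$ from one of the warped products of Lemma 5.1. So a) and b) of Theorem 3.1 hold for large $\lambda$, with $w=1$ and with the trivial foliation of $M$. Also $\vartheta=\vartheta_0\,dT/\lambda$, so that $\vartheta\wedge\sigma=O(1/\lambda)$.

It remains to estimate $\cs(\nabla^0,G_\lambda)$. Use a $g$-orthonormal frame $e_1,\dots,e_4$ of $T\F$, together with $e_5=Z/(\lambda f)$. On a cube, up to $O(1/\lambda)$, we may replace $G_\lambda$ by the warped product, and $\nabla^0$ by the sum of the Levi-Civita connection of $g(\cdot,z_0)$ and the connection making $e_5$ parallel. The difference $a$ of these two connections has only the entries
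\[
a_{5i}=-a_{i5}=(e_iF)\,dT .
\]
It exchanges the two summands, while $R^0$ preserves them. So $\tr(a\wedge R^0)=0$, as in Lemma 1.16 of [1]. The other two terms of 1.1) contain $dT$ twice, and vanish.

The defect is therefore $O(1/\lambda)$, and Theorem 3.1 removes it. \done

\st{Corollary 5.3} On a closed orientable manifold of dimension $4$ or $5$, every closed form representing the real first Pontryagin class is $p_1(g)$ for some metric $g$. Moreover, every differential character lifting the integral class $p_1(M)$ is the Cheeger-Simons character [3] of some metric.

\st{Proof} Fix a metric $g_0$, write the given form as $p_1(g_0)-d\beta/8\pi^2$, and apply Theorem 5.2 with $\nabla=\nabla^{g_0}$. For the second statement, two characters with the same integral class differ by the character of a $3$-form. The characters of $g$ and $g_0$ differ by that of $-\cs(g_0,g)/8\pi^2$. \done

\st{Corollary 5.4} Let $M$ be a closed connected oriented $4$-manifold. A smooth function $\varphi$ equals $|W^+|^2-|W^-|^2$ for some metric if and only if
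\begin{itemize}
\item[a)] $\varphi$ is positive somewhere, when the signature is positive;
\item[b)] $\varphi$ is negative somewhere, when the signature is negative;
\item[c)] $\varphi$ changes sign or is identically zero, when the signature is zero.
\end{itemize}

\st{Proof} We have $4\pi^2p_1(g)=(|W^+|^2-|W^-|^2)\,\mathrm{vol}$, and the integral of $p_1(g)$ is $3\,\mathrm{sign}(M)$. The stated conditions say exactly that some positive volume form $v$ has $\int\varphi\,v=12\pi^2\,\mathrm{sign}(M)$. So they are necessary. Given such a $v$, Corollary 5.3 provides $g$ with $4\pi^2p_1(g)=\varphi\,v$. Pontryagin forms are conformally invariant [2], and a conformal change makes $v$ the volume form of $g$. \done

\section*{\S6. Dimensions Eight and Higher}

\st{Theorem 6.1} Let $M$ be a closed manifold of dimension $n\geq8$. In the space of pairs of closed forms representing the first and second Pontryagin classes, with the $C^\infty$ topology, the pairs $(p_1(g),p_2(g))$ are nowhere dense. If $n\geq9$, the forms $p_1(g)$ are nowhere dense among the representatives of the first class.

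\st{Proof} Fix a point, and coordinates about it. By conformal invariance we may assume that $\det g=1$ near the point. The $k$-jets of the Pontryagin forms are then rational functions of the $(k+2)$-jet of $g$. These jets of $g$ form a semi-algebraic set of dimension
\[
\Big(\frac{n(n+1)}2-1\Big)\frac{k^n}{n!}+O(k^{n-1}).
\]
By the polynomial Poincar\'e lemma, the closed $q$-forms with coefficients homogeneous of degree $j$ form a space of dimension $\binom{n+j}{n-q}\binom{q+j-1}{q-1}$. So the $k$-jets of closed $q$-forms make up a space of dimension
\[
\binom{n-1}{q-1}\frac{k^n}{n!}+O(k^{n-1}).
\]
For $n\geq9$ we have $\binom{n-1}3>\frac{n(n+1)}2-1$. For $n=8$ we have $\binom73+\binom77=36>35$. In each case, for large $k$, some non-zero polynomial in the $k$-jets of the closed forms in question vanishes on all those coming from metrics.

Every jet of a closed form is the jet of a globally exact form. Hence the representatives on which this polynomial vanishes form a closed set with empty interior. \done

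\section*{References}

\begin{enumerate}
\item Simons, J. and Sullivan, D. ``Structured Vector Bundles Define Differential $K$-Theory''. arXiv:0810.4935. 2008.

\item Chern, S.S. and Simons, J. ``Characteristic Forms and Geometric Invariants''. Ann. of Math. 99. 1974. pp. 48-69.

\item Cheeger, J. and Simons, J. ``Differential Characters and Geometric Invariants''. In Lecture Notes in Math. 1167. Springer-Verlag. 1985.

\item Wallach, N. and Warner, F. ``Curvature Forms for 2-Manifolds''. Proc. Amer. Math. Soc. 25. 1970. pp. 712-713.

\item Yau, S.T. ``On the Ricci Curvature of a Compact K\"ahler Manifold and the Complex Monge-Amp\`ere Equation, I''. Comm. Pure Appl. Math. 31. 1978. pp. 339-411.

\item Datta, M.
\begin{enumerate}
\item ``A Note on Pontrjagin Forms''. Proc. Amer. Math. Soc. 128. 2000. pp. 3723-3729.
\item ``Connections with Prescribed First Pontrjagin Form''. Trans. Amer. Math. Soc. 355. 2003. pp. 3813-3824.
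\end{enumerate}

\item Gromov, M. ``Partial Differential Relations''. Springer-Verlag. 1986.

\item Nash, J.
\begin{enumerate}
\item ``$C^1$ Isometric Imbeddings''. Ann. of Math. 60. 1954. pp. 383-396.
\item ``The Imbedding Problem for Riemannian Manifolds''. Ann. of Math. 63. 1956. pp. 20-63.
\end{enumerate}

\item K\"all\'en, A. ``Isometric Embedding of a Smooth Compact Manifold with a Metric of Low Regularity''. Ark. Mat. 16. 1978. pp. 29-50.

\item OpenAI. ``Smooth Isometric Immersions of Closed Surfaces into Euclidean Four-Space''. Preprint, github.com/openai/math. 2026.

\item Thurston, W. ``Existence of Codimension-One Foliations''. Ann. of Math. 104. 1976. pp. 249-268.

\item van den Dries, L. ``Tame Topology and O-minimal Structures''. Cambridge University Press. 1998. Chapter 7.
\end{enumerate}

\end{document}
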